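\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Diffusive expansion for large unprepared data]{Vlasov-Maxwell-Boltzmann diffusive expansion for large unprepared data}
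\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the diffusive expansion of the two-species Vlasov-Maxwell-Boltzmann system in a periodic box, to every order, for smooth initial fluctuations that are neither small nor prepared. The coefficients contain a kinetic initial layer and infinitely many interacting sound and light waves. The expansion holds as long as the incompressible limit is smooth, and uniform Sobolev bounds cannot hold any longer. If the limit is global and the conserved quantities are those of the equilibrium, the expansion is uniform for all time. With a loss of $\ell$ derivatives, the remainder then decays like $(e^{-\lambda t}+\e/(1+t))^{\ell}$, and the algebraic term is sharp.
\end{abstract}
\maketitle

\section{Introduction and Formulation}

Consider a plasma of ions and electrons in the periodic box $\T=[-\pi,\pi]^3$. Let $F(t,x,v)$ be the sum of the two number densities, $G(t,x,v)$ their difference, and $(\mathsf E,\mathsf B)$ the electromagnetic field. In the diffusive scaling of Jang \cite{J}, with $0<\e\le1$, the Vlasov-Maxwell-Boltzmann system is
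\begin{equation}\label{vmb}
\begin{split}
&\e\partial_tF+v\cdot\nabla F+(\mathsf E+v\times\mathsf B)\cdot\nabla_vG=\e^{-1}Q(F,F),\\
&\e\partial_tG+v\cdot\nabla G+(\mathsf E+v\times\mathsf B)\cdot\nabla_vF=\e^{-1}Q(G,F),\\
&\e\partial_t\mathsf E-\nabla\times\mathsf B=-\textstyle\int vG\,dv,\qquad \nabla\cdot\mathsf E=\int G\,dv,\\
&\e\partial_t\mathsf B+\nabla\times\mathsf E=0,\qquad\nabla\cdot\mathsf B=0 .
\end{split}
\end{equation}
Here $\nabla=\nabla_x$, and $Q$ is the hard-sphere operator
\[
Q(G,F)=\int_{\R\times S^2}|(v-v_*)\cdot\mathsf n|\,\{G(v')F(v_*')-G(v)F(v_*)\}\,dv_*d\mathsf n,
\]
with $v'=v-[(v-v_*)\cdot\mathsf n]\mathsf n$ and $v_*'=v+v_*-v'$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write
\[
F=\mu+\e\sm f,\qquad G=\e\sm g,\qquad(\mathsf E,\mathsf B)=\e(E,B).
\]
The unknown is the fluctuation $U=(h,\Phi)$, where $h=(f,g)$ and $\Phi=(E,B)$. We identify $h$ with $(h,0)$. The inner product of $L^2(\R_v)$ is $\langle\cdot,\cdot\rangle$. Put
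\[
\Gamma(f,g)=\mu^{-1/2}Q(\sm f,\sm g),\quad Lf=-\Gamma(\sm,f)-\Gamma(f,\sm),\quad \cL g=-\Gamma(g,\sm),
\]
and
\begin{align*}
\bA U&=\big(v\cdot\nabla f,\ v\cdot\nabla g-E\cdot v\sm,\ \langle g,v\sm\rangle-\nabla\times B,\ \nabla\times E\big),\\
\bL U&=(Lf,\cL g,0,0),\qquad \bG(U,U)=(\Gamma(f,f),\Gamma(g,f),0,0),\\
\bV(U,U)&=\cV[\Phi]h:=\{\tfrac12E\cdot v-(E+v\times B)\cdot\nabla_v\}(g,f).
\end{align*}
We extend $\bG$ and $\bV$ to symmetric bilinear maps. The operator $\bA$ is skew-symmetric in $L^2$. System \eqref{vmb} becomes
\begin{gather}
\partial_tU+\e^{-1}\bA U+\e^{-2}\bL U=\e^{-1}\bG(U,U)+\bV(U,U),\label{eq}\\
\cG U:=(\nabla\cdot E-\langle g,\sm\rangle,\ \nabla\cdot B)=0.\label{gauss}
\end{gather}
Since $\cG$ annihilates the ranges of $\bA,\bL,\bG,\bV$, the constraint \eqref{gauss} is propagated. The \emph{residual} of a function $U$ is the left side of \eqref{eq} minus the right side.

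The orthogonal projection onto $\ker L\times\ker\cL$ is
\[
\bP h=\big(\{\rho+u\cdot v+\theta\tfrac{|v|^2-3}{2}\}\sm,\ \sigma\sm\big).
\]
We set $h^\perp=h-\bP h$, $\Pi U=(\bP h,\Phi)$ and $\Pi^\perp=I-\Pi$. Then $\Pi\bG=0$. An element of the range of $\Pi$ is called a \emph{hydrodynamic field} and is written $W=(\rho,u,\theta,\sigma,E,B)$. Its squared $L^2$ norm is $\int\rho^2+|u|^2+\frac32\theta^2+\sigma^2+|E|^2+|B|^2$.

We use the following classical facts; see \cite{Gr,G1} and the summary in \cite[Section 1]{YZ}. The operators $L$ and $\cL$ are self-adjoint and commute with orthogonal transformations of $v$. Each has the form $\nu-K$, where $\nu(v)$ is comparable to $1+|v|$ and the kernel of $K$ is bounded by $C|v-v_*|^{-1}e^{-c|v-v_*|^2}$. Finally,
\begin{equation}\label{coer}
\langle\bL h,h\rangle\ge c|h^\perp|_\nu^2,\qquad\text{where } |h|_2^2=\langle h,h\rangle,\quad |h|_\nu^2=\langle\nu h,h\rangle .
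\end{equation}

Mass, momentum, energy and the mean magnetic field are collected in $\cC^\e(U)=\cC_1U+\e\cC_2(U,U)$, where $\cC_2$ is symmetric bilinear and
\[
\cC_1U=\int_{\T}(\rho,\,u,\,3\rho+3\theta,\,B),\qquad \cC_2(U,U)=\int_{\T}(0,\,E\times B,\,|E|^2+|B|^2,\,0).
\]
If $U$ satisfies \eqref{gauss} and has residual $S$, the conservation laws take the form
\begin{equation}\label{cons}
\tfrac{d}{dt}\cC^\e(U)=\cC_1S+2\e\cC_2(U,S).
\end{equation}

Fast oscillations are generated by $A=\Pi\bA\Pi$, that is,
\[
AW=\big(\nabla\cdot u,\ \nabla(\rho+\theta),\ \tfrac23\nabla\cdot u,\ 0,\ -\nabla\times B,\ \nabla\times E\big).
\]
We write $e^{-\tau A}=\sum_\omega e^{i\omega\tau}P_\omega$, with orthogonal projections $P_\omega$, and put $P_\omega=0$ if $\omega$ is not an eigenfrequency. On the Fourier mode $k\in\mathbb Z^3$, the frequencies are $0$, $\pm c_0|k|$ (sound) and $\pm|k|$ (light), where $c_0=\sqrt{5/3}$. The range of $P_0$ is given by $\nabla\cdot u=0$, $\nabla(\rho+\theta)=0$ and $\nabla\times E=\nabla\times B=0$.

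The slow part $\bar w=(\rho,u,\theta,\sigma,E,B)$ of the solution will solve the incompressible Vlasov-Navier-Stokes-Fourier system
\begin{equation}\label{ns}
\begin{split}
&\partial_tu+u\cdot\nabla u+\nabla p=\eta\Delta u+\sigma E,\qquad\nabla\cdot u=0,\\
&\partial_t\sigma+u\cdot\nabla\sigma=\alpha\Delta\sigma-\alpha\sigma,\qquad
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta,\\
&E=\nabla\Delta^{-1}\sigma+\bar E(t),\qquad \frac{d\bar E}{dt}+\alpha\bar E=-\frac1{|\T|}\int_{\T}\sigma u\,dx,
\end{split}
\end{equation}
with $\rho+\theta$ and $B$ constant in $(t,x)$. The constants $\eta,\kappa,\alpha>0$ are defined in \eqref{transport}. This system conserves $\cC_1\bar w$.

For general data we seek an expansion with three time scales,
\begin{equation}\label{exp}
U^{[n]}(t)=\sum_{m=0}^n\e^m\Big\{U_m\Big(t,\frac t\e\Big)+Z_m\Big(\frac t{\e^2}\Big)\Big\}.
\end{equation}

We now fix the function spaces. The norm of $H^s(\T\times\R)^2\times H^s(\T)^6$ is $\|\cdot\|_s$. We abbreviate this space to $H^s$, and write $\|\cdot\|=\|\cdot\|_0$, with inner product $(\cdot,\cdot)$. Further,
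\[
\|U\|_\infty=\sup_x(|h|_2+|\Phi|),\qquad\|h\|_{N,\nu}^2=\sum_{|\beta|+|\gamma|\le N}\|\nu^{1/2}\partial_\gamma^\beta h\|^2,\qquad\|h\|_\nu=\|h\|_{0,\nu},
\]
where $\partial_\gamma^\beta=\partial_x^\gamma\partial_v^\beta$. Weights in $v$ act only on the kinetic components. Let $\cS$ be the Fr\'echet space of all $U$ that are smooth in $x$ and whose kinetic part is of Schwartz class in $v$. The letter $\p$ denotes any continuous seminorm on $\cS$. Constants $C,c>0$ never depend on $\e$. The small number $\lambda>0$ depends only on the collision operator; it is fixed by Lemmas \ref{coercive} and \ref{coll}.

For $d\ge1$ let
\[
\Omega_d=\{\tfrac13(\pm\sqrt{n_1}\pm\dots\pm\sqrt{n_d}):\ n_1,\dots,n_d\in\mathbb Z_{\ge0}\}.
\]
All eigenfrequencies of $A$ lie in $\Omega_1$. For an algebraic number $\omega$, let $\hgt(\omega)$ be one plus the largest modulus of its Galois conjugates.

\medskip
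\textbf{Definition 1 (Profiles).} A \emph{profile} on $[0,T^*)$ is a real-valued series $U(t,\tau)=\sum_{\omega\in\Omega_d}e^{i\omega\tau}U_\omega(t)$, for some $d$, with $U_\omega\in C^\infty([0,T^*);\cS)$ and
\[
\sum_{\omega}\hgt(\omega)^j\sup_{0\le t\le T}\p(\partial_t^lU_\omega(t))<\infty\qquad\text{for all }j,l,\p\text{ and }T<T^*.
\]
It is \emph{decaying} if $T^*=\infty$ and the same holds with $\sup_{t\ge0}e^{\lambda t}$ in place of $\sup_{0\le t\le T}$. These terms also apply to functions of $t$ alone.

\medskip
\textbf{Definition 2 (Layers).} A \emph{layer} is a function $Z\in C^\infty([0,\infty);\cS)$ such that $\p(Z(\zeta))\le C_{\p,j}(1+\zeta)^{-j}e^{-\lambda\zeta}$ for all $\p$ and $j$.

\section{Main Results}

Let $U_0^\ini,U_1^\ini,\dots$ be \emph{any} elements of $\cS$ that satisfy \eqref{gauss}. Let $\bar w$ be the maximal smooth solution of \eqref{ns} with $\bar w(0)=P_0\Pi U_0^\ini$, and let $T^*\in(0,\infty]$ be its lifespan. We call the sequence \emph{normalized} if
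\begin{equation}\label{norm}
\cC_1U_m^\ini+\sum_{i+j=m-1}\cC_2(U_i^\ini,U_j^\ini)=0\qquad\text{for all }m\ge0 .
\end{equation}
This is the condition $\cC^\e=0$, written order by order. As in \cite{G1,J}, it says that the conserved quantities are those of the equilibrium $(\mu,0,0,0)$. A finite list that satisfies \eqref{norm} can always be continued by constant hydrodynamic fields.

The first theorem constructs the coefficients.

\begin{thm}\label{coef}
There are profiles $U_m$ on $[0,T^*)$ and layers $Z_m$ with the following properties. For every $n$, the function \eqref{exp} satisfies \eqref{gauss} and $U^{[n]}(0)=\sum_{m\le n}\e^mU_m^\ini$. Its residual satisfies
\begin{equation}\label{res}
\p(S^{[n]}(t))\le C\e^{n-1}e^{-\lambda t},\qquad0\le t\le T<T^*.
\end{equation}
The leading terms are
\[
U_0=\bar w(t)+e^{-\tau A}\tilde w(t),\qquad Z_0=e^{-\zeta\bL}\Pi^\perp U_0^\ini,
\]
where $\tilde w$ solves \eqref{osc} below. If $T^*=\infty$ and the sequence is normalized, then all $U_m$ are decaying and the constant in \eqref{res} does not depend on $T$.
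\end{thm}

The main theorem estimates the remainder.

\begin{thm}\label{main}
Let $N\ge3$ and $n\ge1$ be integers. For a datum $U^\e(0)\in H^N$ that satisfies \eqref{gauss}, put
\[
\delta^\e=\Big\|U^\e(0)-\sum_{m=0}^{n-1}\e^mU_m^\ini\Big\|_N .
\]
\begin{enumerate}
\item[(i)] For each $T<T^*$ there are $\e_0,\delta_0,C>0$ such that, if $\e\le\e_0$ and $\delta^\e\le\delta_0$, then \eqref{eq} has a unique solution $U^\e\in C([0,T];H^N)$ with $\int_0^T\|h^\e\|_{N,\nu}^2dt<\infty$, and
\[
\sup_{0\le t\le T}\|U^\e(t)-U^{[n-1]}(t)\|_N\le C(\delta^\e+\e^n).
\]
\item[(ii)] Suppose that $T^*=\infty$ and the sequence is normalized. There are $\e_0,\delta_0,C,\lambda'>0$ such that, if $\e\le\e_0$, $\delta^\e\le\delta_0$ and $\cC^\e(U^\e(0))=0$, then the solution is global. For all $t\ge0$ and $0\le\ell\le N$,
\begin{equation}\label{decay}
\|U^\e(t)-U^{[n-1]}(t)\|_{N-\ell}\le C(\delta^\e+\e^n)\Big(e^{-\lambda't}+\frac{\e}{1+t}\Big)^{\ell}.
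\end{equation}
\end{enumerate}
\end{thm}

Neither the time interval nor the algebraic term in \eqref{decay} can be improved.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] Suppose that $T^*<\infty$, and that $U^\e(0)$ satisfies \eqref{gauss} and tends to $U_0^\ini$ in $H^3$. Then the supremum of $\|U^\e(t)\|_2$, over the part of $[0,T^*)$ on which $U^\e$ exists, tends to infinity as $\e\to0$.
\item[(ii)] Let $N\ge3$, and let all $U_m^\ini$ vanish, so that $U^{[n]}=0$. There are $\e_1,\delta_1,c>0$ with the following property. For all $\e\le\e_1$, $0<\delta\le\delta_1$ and $t_1\ge0$, some datum in $\cS$ satisfies \eqref{gauss}, $\cC^\e(U^\e(0))=0$, $\|U^\e(0)\|_N=\delta$ and
\[
\|U^\e(t_1)\|_{N-\ell}\ge c\,\delta\Big(\frac\e{1+t_1}\Big)^\ell,\qquad0\le\ell\le N.
\]
\end{enumerate}
\end{thm}

The lifespan $T^*$ depends only on the initial solenoidal velocity, charge density and mean electric field. For normalized data, the proof of Lemma \ref{leading} shows that $T^*=\infty$ when these three are small in $H^1$. The temperature, the sound waves, the light waves and the microscopic part of $U_0^\ini$ are then still arbitrary. Theorem \ref{main}(ii) equally covers every large global smooth solution of \eqref{ns}.

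The closest earlier result is due to Jang \cite[Theorems 2.1--2.3]{J}, who built on the work of Guo \cite{G1,G2}. The expansion in \cite{J} has no fast variables, so the data must be prepared up to the order considered. The leading coefficient must be small in $H^2$, one needs $N\ge8$, and the initial error must satisfy $\delta^\e\le\delta_0\e^{n-1}$. The decay factor is $(1+t)^{-\ell/2}$. For unprepared data, \cite{J} gives uniform bounds and decay for small solutions, but no expansion. Theorem \ref{main} removes both smallness and preparation. Expansions without fast variables are a special case, described at the end of Section 4. Our index $m$ corresponds to $m+1$ in \cite{J}.

Two features of the leading term deserve mention. First, in the arXiv version of \cite{J} the leading electric field is a gradient. This has to be amended by the mean field $\bar E$ in \eqref{ns}, whose equation is the spatial average of Amp\`ere's law. For example, if initially $\bar E=0$, $\sigma=a\cos x_1$ and $u=(0,a\cos x_1,0)$, then $\frac{d}{dt}\bar E(0)=(0,-a^2/2,0)$.

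Second, light and sound interact at leading order through the charge density. Take $k=(1,1,1)$ and $k'=(2,1,0)$, so that $c_0|k|=|k'|=\sqrt5$. With $\sigma=\cos((k-k')\cdot x)$ and the light wave $E=(0,0,1)\cos(k'\cdot x-\sqrt5\tau)$, the force $\sigma E$ is resonant with the sound wave of wave vector $k$.

Later work on diffusive limits of this system has mostly concerned the leading order, often in other scalings. We mention Ars\'enio and Saint-Raymond \cite{AS} for renormalized solutions, and Jiang and Luo \cite{JL}, Zhang \cite{Z}, and Liu, Xu and Zhou \cite{LXZ} for small classical solutions. Yang and Zhong \cite{YZ} obtained a convergence rate and an estimate of the initial layer for small data in $\R$, where sound disperses. For the Boltzmann equation without fields, limits toward smooth flows that need not be small appear in \cite{DEL,GT}. We know of no earlier expansion of \eqref{vmb} to all orders for unprepared data, even small ones.

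The proof uses several known ideas. Averaging along $e^{-\tau A}$ follows Schochet \cite{S}. Correctors under small divisor hypotheses were constructed by Joly, M\'etivier and Rauch \cite{JMR} and by Gallagher \cite{Ga}. The one-dimensional structure of acoustic resonances, and the global regularity that it implies, were used by Masmoudi \cite{M} and Danchin \cite{D}. The initial layer goes back to Grad \cite{Gr}. The energy method is Guo's \cite{G1,G2}, with Fourier functionals as in Duan and Strain \cite{DS} and interpolation as in Strain and Guo \cite{SG}. That the linearized system damps light of high frequency $k$ at a rate proportional to $|k|^{-1}$ was found through spectral analysis by Li, Yang and Zhong \cite{LYZ}; see also \cite{YZ}.

Three further points make the argument close. The frequencies that occur at a given order are algebraic numbers of bounded degree, so all small divisors are polynomially bounded. Next, the averaged system for sound and light has smooth solutions of any size for as long as \eqref{ns} does. Finally, a test function concentrated on the velocities resonant with a light wave gives the sharp dissipation of the field in a nonlinear $L^2$ estimate. The resulting decay is integrable in time, so no macroscopic dissipation is needed at the top order.

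We indicate the limits of the results. The $U_m^\ini$ are smooth, and we do not count the derivatives used at a given order. The box and the physical constants are those of \cite{J}; their arithmetic is used in Lemma \ref{div}. We do not decide whether $T^*=\infty$ always holds, a question that contains the regularity problem for the unforced Navier-Stokes equations.

Section 3 treats the averaged system, and Section 4 proves Theorem \ref{coef}. Section 5 contains the dissipation estimate. Theorems \ref{main} and \ref{sharp} are proved in Sections 6 and 7.

\section{The Averaged System}

Let $\bL^{-1}$ be the inverse of $\bL$ on the range of $\Pi^\perp$. For hydrodynamic fields, define
\[
DW=-\Pi\bA\bL^{-1}\Pi^\perp\bA W,\qquad \cQ(W,W')=\Pi\bV(W,W')-\Pi\bA\bL^{-1}\bG(W,W').
\]
Let $\mathsf a_{ij}=(v_iv_j-\frac13|v|^2\delta_{ij})\sm$ and $\mathsf b_i=\frac12v_i(|v|^2-5)\sm$, and put
\begin{equation}\label{transport}
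\eta=\langle L^{-1}\mathsf a_{12},\mathsf a_{12}\rangle,\qquad\kappa=\tfrac25\langle L^{-1}\mathsf b_1,\mathsf b_1\rangle,\qquad\alpha=\langle\cL^{-1}(v_1\sm),v_1\sm\rangle .
\end{equation}
The next lemma is the usual computation of the fluxes \cite{BGL,J}.

\begin{lem}\label{flux}
The operator $D$ is symmetric, and
\begin{align*}
(DW,W)&=\eta\|\nabla u\|^2+\tfrac\eta3\|\nabla\cdot u\|^2+\tfrac52\kappa\|\nabla\theta\|^2+\alpha\|E-\nabla\sigma\|^2,\\
\cQ(W,W)&=\big(0,\ \sigma E-\nabla\cdot(u\otimes u)+\tfrac13\nabla|u|^2,\ -\tfrac53\nabla\cdot(\theta u),\ -\nabla\cdot(\sigma u),\ -\sigma u,\ 0\big).
\end{align*}
\end{lem}

\begin{proof}
By skew-symmetry, $(DW,W')=(\bL^{-1}\Pi^\perp\bA W,\Pi^\perp\bA W')$. Here
\[
\Pi^\perp\bA W=(\mathsf a:\nabla u+\mathsf b\cdot\nabla\theta,\ (\nabla\sigma-E)\cdot v\sm,\ 0,\ 0),
\]
and rotation invariance gives the first formula.

Let $f=\varphi\sm\in\ker L$. Differentiating $Q(\mu e^{s\varphi},\mu e^{s\varphi})=0$ twice at $s=0$ gives $\Gamma(f,f)=\frac12L(\varphi^2\sm)$. The identity $Lf=0$ means that $\Gamma(\sm,f)=\cL f$. Hence $\bL^{-1}\bG(W,W)=(\frac12\varphi^2\sm,\sigma f)^\perp$. The relevant moments are
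\[
\tfrac12\langle\varphi^2\sm,\mathsf a\rangle=u\otimes u-\tfrac13|u|^2I,\qquad\tfrac12\langle\varphi^2\sm,\mathsf b\rangle=\tfrac52\theta u,\qquad\langle\sigma f,v\sm\rangle=\sigma u .
\]
Together with $\Pi\bV(W,W)=(0,\sigma E,0,0,0,0)$, they give the second formula.
\end{proof}

The mean values in $\tau$ of $e^{\tau A}De^{-\tau A}w$ and of $e^{\tau A}\cQ(e^{-\tau A}w,e^{-\tau A}w')$ are
\[
\bar Dw=\sum_\omega P_\omega DP_\omega w,\qquad\bar\cQ(w,w')=\sum_{\omega,\omega'}P_{\omega+\omega'}\cQ(P_\omega w,P_{\omega'}w').
\]
In this section $s\ge0$ is an integer. We use the equivalent norm $\|w\|_s=\|(1-\Delta)^{s/2}w\|$, with inner product $(\cdot,\cdot)_s$, and we put
\[
[w]_s^2=\|w\|_s^2+\|\nabla(\rho,u,\theta,\sigma,0,0)\|_s^2 .
\]
The group $e^{\tau A}$ preserves both norms.

Let $\cN$ be the orthogonal projection onto the fields for which $\rho,u,\theta$ are constant, $E=\nabla\sigma$ and $\nabla\times B=0$. It is a Fourier multiplier whose range lies in $\ker A\cap\ker D$. Integration by parts shows that $\cN w=0$ if and only if $\cG w=0$ and $\cC_1w=0$. It also shows that
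\begin{equation}\label{Nw}
\|\cN w\|_s\le C|\cC_1w|\qquad\text{if }\cG w=0.
\end{equation}

\begin{lem}\label{coercive}
If $\lambda>0$ is small enough, then for all $s$,
\begin{align}
(\bar Dw,w)_s&\ge3\lambda[w]_s^2-C\|\cN w\|_s^2,\label{Dbar}\\
|(\bar\cQ(w,w'),w'')_s|&\le C_s\|w\|_{s+2}\|w'\|_s[w'']_s.\label{Qbar}
\end{align}
\end{lem}

\begin{proof}
For \eqref{Dbar} it suffices to take $s=0$. Suppose first that $\cN w=0$. We may treat each eigenspace of $A$ in each Fourier mode separately. On the range of $P_0$ we have $\rho=-\theta$ and $B=0$, the fields $u,\theta$ have mean zero, and
\[
\|E-\nabla\sigma\|^2=\|E\|^2+2\|\sigma\|^2+\|\nabla\sigma\|^2 .
\]
A sound mode carries half of its squared norm in $u$. A light mode carries half of its squared norm in $E$, and has $\rho=u=\theta=\sigma=0$. In each case Lemma \ref{flux} gives $(\bar Dw,w)\ge c[w]_0^2$. For general $w$, use $\bar D\cN=0$ and $[\cN w]_0\le C\|\cN w\|$.

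Derivatives occur only in the $u,\theta,\sigma$ components of $\cQ$, and they can be moved onto $w''$. Thus \eqref{Qbar} holds for $\cQ$. It holds for $\bar\cQ$ by averaging.
\end{proof}

\begin{lem}\label{leading}
The problem
\begin{equation}\label{av}
\partial_tw_0+\bar Dw_0=\bar\cQ(w_0,w_0),\qquad w_0(0)=\Pi U_0^\ini
\end{equation}
has a smooth solution on $[0,T^*)$ with $P_0w_0=\bar w$. If $T^*=\infty$ and $\cC_1U_0^\ini=0$, this solution is decaying. If $T^*<\infty$, then $\|\bar w(t)\|_2$ is unbounded on $[0,T^*)$.
\end{lem}

\begin{proof}
\textbf{Step One:} \emph{the slow part.} By Lemma \ref{flux}, system \eqref{ns} is equation \eqref{av} restricted to the fields in the range of $P_0$ that satisfy \eqref{gauss}. For the temperature equation, note that $P_0$ preserves $\frac35\theta-\frac25\rho$. On such fields, $\|\bar w\|_{s+1}\le C[\bar w]_s$. Moser's product inequality and \eqref{Dbar} give
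\begin{equation}\label{slow}
\tfrac d{dt}\|\bar w\|_s^2+4\lambda[\bar w]_s^2\le C_s\|\bar w\|_\infty^2\|\bar w\|_s^2+C\|\cN\bar w\|_s^2 .
\end{equation}
Hence the local smooth solution of the parabolic system \eqref{ns} continues as long as $\int\|\bar w\|_\infty^2dt$ is finite. This proves the last assertion.

Suppose that $T^*=\infty$ and $\cC_1U_0^\ini=0$. Then $\cN\bar w=0$. Lemma \ref{flux} gives $(\cQ(\bar w,\bar w),\bar w)=0$, so $\int_0^\infty[\bar w]_0^2dt<\infty$. In particular, $\|\bar w\|_1$ is as small as we like at some time. Since $\|\bar w\|_\infty\le C[\bar w]_1$, inequality \eqref{slow} with $s=1$ shows that $\|\bar w\|_1$ stays small afterwards and that $\int_0^\infty\|\bar w\|_\infty^2dt<\infty$. Gronwall's lemma now yields $\|\bar w\|_s\le C_se^{-2\lambda t}$ for all $s$.

\textbf{Step Two:} \emph{the resonances.} Let $P_0\tilde w=0$, and write $e^{-\tau A}\tilde w=(\rho,u,\theta,0,E,B)$. Since the charge density vanishes, the light waves do not enter $\cQ(e^{-\tau A}\tilde w,e^{-\tau A}\tilde w)$, and this expression has only $u$ and $\theta$ components. The field $u$ is a gradient. With $\varpi=\rho+\theta=\frac52\theta$ we have $\partial_\tau u=-\nabla\varpi$ and $\partial_\tau\varpi=-\frac53\nabla\cdot u$. Therefore
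\begin{align*}
\nabla\cdot(\varpi u)&=-\partial_\tau(\tfrac12|u|^2+\tfrac3{10}\varpi^2),\\
\nabla\cdot(u\otimes u)&=\nabla(\tfrac12|u|^2-\tfrac3{10}\varpi^2)-\tfrac35\partial_\tau(\varpi u).
\end{align*}
So the $\theta$ component has mean zero in $\tau$, and the mean of the $u$ component is a gradient. This shows that $P_0\bar\cQ(\tilde w,\tilde w)=0$.

Let $q$ run over the primitive vectors of $\mathbb Z^3$, with $q$ and $-q$ counted separately. Put $\hat q=q/|q|$ and
\[
r_q=2^{-1/2}\big(c_0^{-1},\ \hat q,\ \tfrac23c_0^{-1},\ 0,0,0\big).
\]
The sound part of $\tilde w$ is an orthogonal sum $\sum_qa_qr_q$, where $a_q$ is a real function of $q\cdot x$ with mean zero. Under $e^{-\tau A}$, the $q$-th term has space-time frequencies $j(q,-c_0|q|)$ with $j\in\mathbb Z\setminus\{0\}$. The sum of two such frequencies is a sound frequency only if
\[
|jq+j'q'|^2=(j|q|+j'|q'|)^2,
\]
which forces $q=q'$. Projecting $\cQ(a_qr_q,a_qr_q)$ onto $r_q$, we obtain
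\[
\bar\cQ(\tilde w,\tilde w)=-\tfrac{\sqrt2}3\sum_q\hat q\cdot\nabla(a_q^2)\,r_q .
\]
In particular, $(\bar\cQ(\tilde w,\tilde w),\tilde w)=0$. The one-dimensional Sobolev inequality gives $\|a_q\|_{L^\infty}\le C\|\nabla a_q\|\le C[\tilde w]_0$, uniformly in $q$. By Moser's inequality and orthogonality,
\begin{equation}\label{burg}
|(\bar\cQ(\tilde w,\tilde w),\tilde w)_s|\le C_s\sum_q\|a_q\|_{L^\infty}\|a_q\|_s\|a_q\|_{s+1}\le C_s[\tilde w]_0\|\tilde w\|_s[\tilde w]_s .
\end{equation}

\textbf{Step Three:} \emph{the oscillating part.} The definition of $\bar\cQ$ gives $P_0\bar\cQ(\bar w,\tilde w)=0$. Thus $w_0=\bar w+\tilde w$ solves \eqref{av} provided that $\tilde w$ solves the following problem in $\ker P_0$:
\begin{equation}\label{osc}
\partial_t\tilde w+\bar D\tilde w=2\bar\cQ(\bar w,\tilde w)+\bar\cQ(\tilde w,\tilde w),\qquad\tilde w(0)=(I-P_0)\Pi U_0^\ini .
\end{equation}
Here $\cN\tilde w=0$. Lemma \ref{coercive} and Step Two give
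\begin{align*}
\tfrac d{dt}\|\tilde w\|^2+4\lambda[\tilde w]_0^2&\le C\|\bar w\|_2^2\|\tilde w\|^2,\\
\tfrac d{dt}\|\tilde w\|_s^2+4\lambda[\tilde w]_s^2&\le C_s(\|\bar w\|_{s+2}^2+[\tilde w]_0^2)\|\tilde w\|_s^2 .
\end{align*}
The first inequality bounds $\int[\tilde w]_0^2dt$, and the second then bounds every Sobolev norm on $[0,T]$, for $T<T^*$. Both hold for the Fourier-Galerkin approximations, so a smooth solution exists on $[0,T^*)$. If $\bar w$ decays as in Step One, the same inequalities give $\|\tilde w\|_s\le C_se^{-2\lambda t}$. Time derivatives are estimated from \eqref{av}.
\end{proof}

\begin{lem}\label{linear}
Let $\Xi$ be a smooth hydrodynamic field on $[0,T^*)\times\T$. For every smooth datum, the equation
\begin{equation}\label{lin}
\partial_tw+\bar Dw=2\bar\cQ(w_0,w)+\Xi
\end{equation}
has a unique smooth solution on $[0,T^*)$. If $w_0$ and $\Xi$ are decaying and $\|\cN w\|_s\le C_se^{-\lambda t}$ for all $s$, then $w$ is decaying.
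\end{lem}

\begin{proof}
By Lemma \ref{coercive}, solutions and their Galerkin approximations satisfy
\[
\tfrac d{dt}\|w\|_s^2+4\lambda[w]_s^2\le C_s\|w_0\|_{s+2}^2\|w\|_s^2+C\|\Xi\|_s^2+C\|\cN w\|_s^2 .
\]
Since $\|\cN w\|_s\le\|w\|_s$, existence and uniqueness follow. The decay follows from Gronwall's lemma and, for time derivatives, from \eqref{lin}.
\end{proof}

\section{The Diffusive Coefficients}

We first record standard weighted bounds for the collision operators, of the type used in \cite{G2}.

\begin{lem}\label{coll}
For $l\ge0$ and every $\beta$,
\begin{equation}\label{gam}
|\nu^{l-\frac12}\partial^\beta\Gamma(f,g)|_2\le C\sum_{\beta_1+\beta_2\le\beta}\big\{|\nu^l\partial^{\beta_1}f|_\nu|\nu^l\partial^{\beta_2}g|_2+|\nu^l\partial^{\beta_1}f|_2|\nu^l\partial^{\beta_2}g|_\nu\big\}.
\end{equation}
For $\beta\ne0$,
\begin{equation}\label{Lbeta}
\langle\partial^\beta\bL h,\partial^\beta h\rangle\ge c|\partial^\beta h|_\nu^2-C\sum_{\beta'<\beta}|\partial^{\beta'}h|_\nu^2 .
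\end{equation}
If $\lambda$ is small enough, the operators $e^{2\lambda\zeta}e^{-\zeta\bL}\Pi^\perp$, $\zeta\ge0$, are equicontinuous on $\cS$. In particular, $\bG$, $\bL$ and $\bL^{-1}\Pi^\perp$ are continuous on $\cS$.
\end{lem}

\begin{proof}
Take $v_*-v$ as the integration variable. Leibniz's rule writes $\partial^\beta\Gamma(f,g)$ as a combination of terms $\Gamma_{\beta_0}(\partial^{\beta_1}f,\partial^{\beta_2}g)$, where $\Gamma_{\beta_0}$ has the factor $\partial^{\beta_0}\sm(v_*)$ in place of $\sm(v_*)$. By the Cauchy-Schwarz inequality,
\[
\nu^{-1}|\Gamma_{\beta_0}(f,g)|^2\le C\int|(v-v_*)\cdot\mathsf n|\{f(v')^2g(v_*')^2+f(v)^2g(v_*)^2\}\,dv_*d\mathsf n .
\]
Multiply by $\nu^{2l}$ and integrate in $v$. Use $\nu(v)\le C\nu(v')\nu(v_*')$, the change of variables $(v,v_*)\mapsto(v',v_*')$, and $|v-v_*|\le C(\nu(v)+\nu(v_*))$. This proves \eqref{gam}. Taking one argument equal to $\sm$, we also get
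\[
|\nu^{l-\frac12}[\partial^\beta,\bL]h|_2\le C\sum_{\beta'<\beta}|\nu^l\partial^{\beta'}h|_\nu .
\]
With \eqref{coer} and $|\bP\partial^\beta h|_\nu\le C|h|_2$, this gives \eqref{Lbeta}.

The kernel bound shows that $\nu^lK\nu^{-l}$ is bounded on $L^2$. Since $\nu\to\infty$, it follows that $\langle\nu^{2l}\bL h,h\rangle\ge\frac12|\nu^lh|_\nu^2-C_l|h|_2^2$. Let $y_{l,\beta}=|\nu^l\partial^\beta e^{-\zeta\bL}h^\perp|_2^2$. We obtain
\[
y_{0,\beta}'+cy_{0,\beta}\le C\sum_{\beta'<\beta}y_{1,\beta'},\qquad y_{l,\beta}'+cy_{l,\beta}\le Cy_{0,\beta}+C\sum_{\beta'<\beta}y_{l+1,\beta'},
\]
with $c$ independent of $l$ and $\beta$. Truncated weights and difference quotients justify the computation. Induction on $|\beta|$ proves the equicontinuity if $4\lambda<c$. Finally, $\bL^{-1}\Pi^\perp=\int_0^\infty e^{-\zeta\bL}\Pi^\perp d\zeta$.
\end{proof}

We have $\Omega_d+\Omega_{d'}=\Omega_{d+d'}$, $|\omega|\le\hgt(\omega)$ and $\hgt(\omega+\omega')\le\hgt(\omega)+\hgt(\omega')$. Hence profiles are stable under $\partial_t$, $\partial_\tau$, and continuous linear or bilinear maps on $\cS$. If $w(t)$ is a smooth hydrodynamic field, then $e^{-\tau A}w(t)$ is a profile, because the Fourier mode $k$ carries at most five frequencies, each of height at most $1+2|k|$. The same statements hold in the decaying class.

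For a profile $X$ with values in the range of $\Pi$, put
\[
\cM X=\sum_\omega P_\omega X_\omega .
\]
This is the mean value in $\tau$ of $e^{\tau A}X$.

\begin{lem}\label{div}
If $\cM X=0$, there is a profile $W=(\partial_\tau+A)^{-1}X$ with $(\partial_\tau+A)W=X$ and $\cM W=0$. It is decaying if $X$ is.
\end{lem}

\begin{proof}
By orthogonality, $P_\omega X_\omega=0$ for each $\omega\in\Omega_d$. Put
\[
W_\omega=\sum_{\omega'\ne\omega}\frac{P_{\omega'}X_\omega}{i(\omega-\omega')}.
\]
Let $\omega'\neq\omega$ be an eigenfrequency on the Fourier mode $k$. The number $3(\omega-\omega')$ is a nonzero algebraic integer of degree at most $2^{d+1}$. Its conjugates have modulus at most $3(\hgt(\omega)+2|k|)$, and their product is a nonzero integer. This gives Liouville's inequality
\[
|\omega-\omega'|^{-1}\le\{3(\hgt(\omega)+2|k|)\}^{2^{d+1}}.
\]
Thus $\|W_\omega\|_s\le C\hgt(\omega)^{2^{d+1}}\|X_\omega\|_{s+2^{d+1}}$, and the same holds for time derivatives.
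\end{proof}

\begin{proof}[Proof of Theorem \ref{coef}]
\textbf{Step One:} \emph{the hierarchy.} Terms with a negative index are zero. Put $\bG_m=\sum_{i+j=m}\bG(U_i,U_j)$ and $\bV_m=\sum_{i+j=m}\bV(U_i,U_j)$. The profiles must satisfy
\begin{equation}\label{hier}
\bL U_m+(\partial_\tau+\bA)U_{m-1}+\partial_tU_{m-2}=\bG_{m-1}+\bV_{m-2}.
\end{equation}
Applying $\Pi^\perp$ and $\Pi$, we see that this hierarchy is equivalent to
\begin{align}
\Pi^\perp U_m&=Y_m:=\bL^{-1}\Pi^\perp\{\bG_{m-1}+\bV_{m-2}-(\partial_\tau+\bA)U_{m-1}-\partial_tU_{m-2}\},\label{Y}\\
(\partial_\tau+A)\Pi U_m&=X_m:=\Pi\{\bV_{m-1}-\partial_tU_{m-1}-\bA Y_m\}.\label{X}
\end{align}
Both $Y_m$ and $X_m$ depend only on $U_0,\dots,U_{m-1}$.

The coefficient of $\e^m$ in the Taylor expansion of $\sum_l\e^lU_l(\e^2\zeta,\e\zeta)$ is the polynomial
\[
\widehat U_m(\zeta)=\sum_{l+2i+j=m}\frac{\zeta^{i+j}}{i!\,j!}\,\partial_t^i\partial_\tau^jU_l(0,0).
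\]
For the layers we require
\begin{equation}\label{layer}
\partial_\zeta Z_m+\bL Z_m=G_m,\qquad Z_m(0)+U_m(0,0)=U_m^\ini,
\end{equation}
where
\[
G_m=-\bA Z_{m-1}+\sum_{i+j=m-1}\bG(2\widehat U_i+Z_i,Z_j)+\sum_{i+j=m-2}\bV(2\widehat U_i+Z_i,Z_j).
\]

\textbf{Step Two:} \emph{induction.} Take $U_0=e^{-\tau A}w_0(t)$, with $w_0$ from Lemma \ref{leading}, and $Z_0=e^{-\zeta\bL}\Pi^\perp U_0^\ini$. Then $X_1=\cQ(U_0,U_0)-DU_0-\partial_tU_0$, so \eqref{av} says that $\cM X_1=0$.

Let $m\ge1$. Suppose that \eqref{Y}--\eqref{layer} hold for all indices below $m$, and that $\cM X_m=0$. By Lemmas \ref{coll} and \ref{div},
\[
U_m^\sharp=Y_m+(\partial_\tau+A)^{-1}X_m
\]
is a profile. For any smooth hydrodynamic field $w_m(t)$, the profile
\[
U_m=U_m^\sharp+e^{-\tau A}w_m(t)
\]
satisfies \eqref{Y} and \eqref{X}. Let $X_{m+1}^\sharp$ be the value of $X_{m+1}$ for $w_m=0$. In general,
\[
X_{m+1}=X_{m+1}^\sharp+2\cQ(U_0,e^{-\tau A}w_m)-(D+\partial_t)e^{-\tau A}w_m .
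\]
Hence $\cM X_{m+1}=0$ if and only if $w_m$ solves \eqref{lin} with $\Xi=\cM X_{m+1}^\sharp$.

The function $G_m$ is already known, and it is a layer. Define
\[
\Pi Z_m(\zeta)=-\int_\zeta^\infty\Pi G_m(\zeta')\,d\zeta',\qquad w_m(0)=\Pi\{U_m^\ini-U_m^\sharp(0,0)\}-\Pi Z_m(0),
\]
and obtain $w_m$ on $[0,T^*)$ from Lemma \ref{linear}. Finally, put
\[
\Pi^\perp Z_m(\zeta)=e^{-\zeta\bL}\Pi^\perp\{U_m^\ini-U_m^\sharp(0,0)\}+\int_0^\zeta e^{-(\zeta-\zeta')\bL}\Pi^\perp G_m(\zeta')\,d\zeta'.
\]
By Lemma \ref{coll}, $Z_m$ is a layer, and it satisfies \eqref{layer}. This completes the induction.

\textbf{Step Three:} \emph{the residual.} Write $U^{[n]}=U^o+Z$, where $U^o$ is the sum of the profiles and $Z$ is the sum of the layers. By \eqref{hier}, $\e^2$ times the residual of $U^o$ is a finite sum of profiles multiplied by powers $\e^m$ with $m\ge n+1$. The rest of $\e^2S^{[n]}$ is
\[
\partial_\zeta Z+\bL Z+\e\bA Z-\e\bG(2U^o+Z,Z)-\e^2\bV(2U^o+Z,Z).
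\]
For $t=\e^2\zeta\le T$, Taylor's formula in $\e$ at fixed $\zeta$ gives
\[
\p\Big(U^o-\sum_{m\le n}\e^m\widehat U_m(\zeta)\Big)\le C\e^{n+1}(1+\zeta)^{n+1}.
\]
By \eqref{layer}, the rest is therefore $O(\e^{n+1}e^{-\lambda\zeta})$ in $\cS$. Since $\zeta\ge t$, this proves \eqref{res}. If the profiles are decaying, the constants do not depend on $T$.

\textbf{Step Four:} \emph{constraints and decay.} By \eqref{layer}, $\cG Z_m$ is constant in $\zeta$, so it vanishes. Also
\[
\cG U^{[n]}(t)=\int_0^t\cG S^{[n]}dt'=O(\e^{n-1}).
\]
Suppose that $\cG U_j=0$ for $j<m$. Taking $n=m+2$, we find that $\cG U_m(t,t/\e)\to0$ as $\e\to0$, for each fixed $t>0$. An almost periodic function of $\tau$ that tends to zero at infinity vanishes identically. Hence $\cG U_m=0$ for all $m$.

Now suppose that $T^*=\infty$ and \eqref{norm} holds. By \eqref{cons}, $\cC^\e(U^{[n]}(t))=O(\e^{n-1})$ for each fixed $t>0$. At such a time the layers are smaller than any power of $\e$. The argument just given therefore shows that
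\begin{equation}\label{consm}
\cC_1U_m+\sum_{i+j=m-1}\cC_2(U_i,U_j)=0\qquad\text{for all }(t,\tau).
\end{equation}
By Lemma \ref{leading}, $U_0$ is decaying. Suppose that $U_0,\dots,U_{m-1}$ are decaying. Then so are $U_m^\sharp$ and $\cM X_{m+1}^\sharp$. Moreover, $\cN w_m=\cN\Pi U_m-\cN\Pi U_m^\sharp$ is $O(e^{-\lambda t})$ in every $H^s$, by \eqref{Nw} and \eqref{consm}. Lemma \ref{linear} shows that $w_m$, and hence $U_m$, is decaying.
\end{proof}

To obtain an expansion without fast variables, put $U_0^\sharp=0$ and choose successively $U_m^\ini\in U_m^\sharp(0,0)+\ker A$. By induction, $G_m=0$, the profiles $U_m^\sharp$ and $X^\sharp_{m+1}$ do not depend on $\tau$, and $w_m$ stays in $\ker A$. Thus $Z_m=0$ and $U_m=U_m(t)$. This is the form of expansion studied in \cite{J}.

\section{Uniform Spatial Energy Estimate}

In this section $R=(h,\Phi)$ solves the linear problem
\begin{equation}\label{model}
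\partial_tR+\e^{-1}\bA R+\e^{-2}\bL R=H,\qquad\cG R=0 .
\end{equation}
The dissipation rate at the $L^2$ level is
\[
\cD_0=\e^{-2}\|h^\perp\|_\nu^2+\|\bP h\|^2+\|(1+\e|\nabla|)^{-1/2}\Phi\|^2 .
\]

\begin{lem}\label{hypo}
There is a quadratic form $\cI$, depending on $\e$, such that $|\cI(R)|\le C\|R\|^2$ and
\[
\e\tfrac d{dt}\cI(R)+c\cD_0\le C\big\{\e^{-2}\|h^\perp\|_\nu^2+\e^2\|\nu^{-1}H\|^2+|\cC_1R|^2\big\}.
\]
\end{lem}

\begin{proof}
We work on one Fourier mode $k$ and keep the same letters for the Fourier coefficients. A dot denotes $\partial_t$. Put
\[
z=\e^{-1}|h^\perp|_\nu+\e|\nu^{-1}H|_2,
\]
where the last norm includes the field components of $H$. The moments $\Theta=\langle f,\mathsf a\rangle$, $\Upsilon=\langle f,\mathsf b\rangle$ and $J=\langle g,v\sm\rangle$ are $O(z)$. Let $k\ne0$ for now.

\textbf{Step One:} \emph{the fluid variables and the charge.} Taking moments of \eqref{model}, we find that each of the following expressions is $O(|k|z)$:
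\begin{gather*}
\e\dot\rho+ik\cdot u,\qquad\e\dot u+ik(\rho+\theta),\qquad\e\dot\theta+\tfrac23ik\cdot u,\qquad\e\dot\sigma,\\
\e\dot\Theta+i(k\otimes u+u\otimes k-\tfrac23(k\cdot u)I),\qquad\e\dot\Upsilon+\tfrac52ik\theta,\qquad\e\dot J+ik\sigma-E .
\end{gather*}
Define
\[
\cI_1=|k|^{-2}\re\big\{\Theta:\overline{ik\otimes u}+\Upsilon\cdot\overline{ik\theta}+\tfrac12u\cdot\overline{ik\rho}+J\cdot\overline{ik\sigma}\big\}.
\]
Since $ik\cdot E=\sigma$, we have $(E-ik\sigma)\cdot\overline{ik\sigma}=-(1+|k|^2)|\sigma|^2$. Therefore
\begin{align*}
\e\dot\cI_1&\le-|u|^2-\tfrac52|\theta|^2-\tfrac12|\rho|^2+\tfrac12|\rho||\theta|+\tfrac12|u|^2-|\sigma|^2+Cz(z+|\bP h|_2)\\
&\le-c|\bP h|_2^2+Cz^2 .
\end{align*}
This also controls the longitudinal part of $E$, whose modulus is at most $|\sigma|$.

\textbf{Step Two:} \emph{the transverse field.} A subscript $T$ denotes the component orthogonal to $k$. Put $b=|k|^{-1}k\times B$, so that $|b|=|B|$, and $E_\pm=E_T\mp b$. Maxwell's equations give
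\begin{equation}\label{max}
\e\dot E_T=i|k|b+O(z),\qquad\e\dot b=i|k|E_T+O(z),\qquad\e\dot E_\pm\pm i|k|E_\pm=O(z).
\end{equation}
We localize near the resonant velocities by means of
\[
\chi_\pm(v)=\frac1{1+\e^2(v\cdot k\mp|k|)^2},\qquad m_k=\int\chi_\pm\mu\,dv,\qquad J_\pm=\int g\,v_T\chi_\pm\sm\,dv .
\]
The number $m_k$ does not depend on the sign. Integrating first in the direction of $k$, we find
\begin{equation}\label{mk}
\frac c{1+\e|k|}\le m_k\le C\int\nu^4\chi_\pm\mu\,dv\le\frac C{1+\e|k|}.
\end{equation}
The test function is odd in $v_T$. Hence $\sigma\sm$ contributes neither to $J_\pm$ nor to the corresponding moment of $v\cdot k\,g$. In particular $J_\pm=O(z)$. Also $\int(E\cdot v)v_T\chi_\pm\mu\,dv=m_kE_T$. With $g^\perp=g-\sigma\sm$, and $H_g$ the $g$ component of $H$, the equation for $g$ yields
\[
\e\dot J_\pm\pm i|k|J_\pm=m_kE_T+\int\{-i(v\cdot k\mp|k|)g^\perp-\e^{-1}\cL g^\perp+\e H_g\}\,v_T\chi_\pm\sm\,dv .
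\]
Both $\chi_\pm$ and $\e|v\cdot k\mp|k||\chi_\pm$ are at most $\chi_\pm^{1/2}$. By \eqref{mk}, the integral is $O(m_k^{1/2}z)$.

Define
\[
\cI_2=-\tfrac12\re\sum_\pm J_\pm\cdot\overline{E_\pm},\qquad\cI_3=-\frac{m_k}{2|k|}\re\,E_T\cdot\overline{ib}.
\]
The terms containing $\pm i|k|$ cancel in $\dot\cI_2$. Using \eqref{max} and $E_++E_-=2E_T$, we get
\begin{align*}
\e(\dot\cI_2+\dot\cI_3)&\le-m_k|E_T|^2+\tfrac12m_k(|E_T|^2-|b|^2)+Cm_k^{1/2}z(|E_T|+|b|)+Cz^2\\
&\le-\tfrac14m_k(|E_T|^2+|B|^2)+Cz^2 .
\end{align*}

\textbf{Step Three:} \emph{the zero mode.} For $k=0$ we have $\sigma=0$ and $|(\rho,u,\theta,B)|\le C|\cC_1R|$. Moreover, $\e\dot J=E+O(z)$ and $\e\dot E=O(z)$. Thus $\cI_0=-\re J\cdot\overline E$ satisfies $\e\dot\cI_0\le-\frac12|E|^2+Cz^2$.

Take $\cI=\cI_0+\sum_{k\ne0}(\cI_1+\cI_2+\cI_3)$. The lemma follows from \eqref{mk} and Parseval's identity.
\end{proof}

\section{High Order Remainder}

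Fix $N\ge3$ and $n\ge1$. Let $U_a=(h_a,\Phi_a)=U^{[n+1]}$, and let $S$ be its residual. By Theorem \ref{coef},
\begin{equation}\label{app}
\p(U_a)\le Ce^{-\lambda t},\qquad\p(S)+\p(U_a-U^{[n-1]})\le C\e^ne^{-\lambda t}.
\end{equation}
These bounds hold on $[0,T]$ in case (i) of Theorem \ref{main}, and on $[0,\infty)$ in case (ii). Their constants need not be small. The remainder $R=(h,\Phi)=U^\e-U_a$ solves \eqref{model} with $H=H_1+H_2$, where
\[
H_1=2\e^{-1}\bG(U_a,R)+2\bV(U_a,R)-S,\qquad H_2=\e^{-1}\bG(R,R)+\bV(R,R).
\]
We put $\cD_N=\e^{-2}\|h^\perp\|_{N,\nu}^2$.

On $\T$, multiplication maps $H^i\times H^j$ into $L^2$ whenever $i,j\ge0$ and $i+j\ge2$. For $|\beta|+|\gamma|\le N$, any kinetic pairs $h_1,h_2$ and any field $\Psi=(E,B)$, this gives
\begin{align}
\|\nu^{-1/2}\partial_\gamma^\beta\bG(h_1,h_2)\|&\le C\{\|h_1\|_N\|h_2\|_{N,\nu}+\|h_1\|_{N,\nu}\|h_2\|_N\},\label{GN}\\
|(\partial_\gamma^\beta\cV[\Psi]h_1,\partial_\gamma^\beta h_1)|&\le C\|\Psi\|_N\|h_1\|_{N,\nu}^2.\label{VN}
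\end{align}
Indeed, \eqref{GN} follows from \eqref{gam}. In \eqref{VN}, the terms with $N+1$ derivatives combine into $(E+v\times B)\cdot\nabla_v(\partial_\gamma^\beta f_1\,\partial_\gamma^\beta g_1)$, which integrates to zero. In every other term the two factors have at least $N-1\ge2$ spatial derivatives to spare in total, and $|v|\le C\nu$. Since $\Psi$ is Lipschitz in $x$, mollification and a cutoff in $v$ justify the energy identities in the class of solutions of Theorem \ref{main}.

The local theory is the usual one \cite{G1}. We state it in the form that we need.

\begin{lem}\label{local}
There is $c_N>0$ such that, if $\e\|U(0)\|_N\le c_N$, then \eqref{eq} has a unique solution in $C([0,T_\e];H^N)$ with $\int_0^{T_\e}\|h\|_{N,\nu}^2dt<\infty$. The time $T_\e>0$ depends only on $\e$ and $N$.
\end{lem}

\begin{proof}
Starting from $U^0=0$, solve
\[
(\partial_t+\e^{-1}\bA+\e^{-2}\bL)U^{j+1}-\cV[\Phi^j]h^{j+1}=\e^{-1}\bG(U^j,U^j),\qquad U^{j+1}(0)=U(0).
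\]
This linear problem consists of damped transport equations for $f\pm g$ and Maxwell's equations, with bounded coupling. Let $x_j=\sup_t\|U^j\|_N^2+\e^{-2}\int\|h^j\|_{N,\nu}^2dt$, on an interval whose length depends only on $\e$ and $N$. Add the energy inequalities for $\partial_\gamma^\beta U^{j+1}$, with weights that decrease geometrically in $|\beta|$. By \eqref{coer}, \eqref{Lbeta}, \eqref{GN} and \eqref{VN},
\[
x_{j+1}\le C\|U(0)\|_N^2+C\e^2x_j^2
\]
as long as $\e^2x_j$ is small. Hence $\e^2x_j\le Cc_N^2$ for all $j$. The same estimate without derivatives, applied to $U^{j+1}-U^j$, gives a contraction for $\sup_t\|U\|^2+\e^{-2}\int\|h\|_\nu^2dt$, with factor $Cc_N^2$. This yields existence and uniqueness. Continuity in $H^N$ follows from weak continuity and the energy identities.
\end{proof}

\begin{lem}\label{top}
There is a quadratic functional $\cE_N$, equivalent to $\|R\|_N^2$ uniformly in $\e$, with the following property. If $\e$ is small and $\|R\|_N\le1$, then
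\[
\tfrac d{dt}\cE_N+c\cD_N\le C(e^{-\lambda t}+\|R\|_\infty)\cE_N+Ce^{\lambda t}\|S\|_N^2 .
\]
\end{lem}

\begin{proof}
Let $\bP_*$ project each component of $h$ orthogonally onto the products of $\sm$ with polynomials of degree at most three. Put $h^\flat=(I-\bP_*)h=(I-\bP_*)h^\perp$. The operator $I-\bP_*$ annihilates $v\cdot\nabla\bP h$ and $E\cdot v\sm$. Hence, with $H_h$ the kinetic part of $H$,
\begin{equation}\label{flat}
(\partial_t+\e^{-1}v\cdot\nabla+\e^{-2}\bL)h^\flat=[\bP_*,\e^{-1}v\cdot\nabla+\e^{-2}\bL]h^\perp+(I-\bP_*)H_h .
\end{equation}
For $1\le l\le N$, put
\[
d_0^2=\e^{-2}\sum_{|\gamma|\le N}\|\partial_\gamma h^\perp\|_\nu^2,\qquad d_l^2=\e^{-2}\sum_{|\beta|=l,\ |\gamma|\le N-l}\|\partial_\gamma^\beta h^\flat\|_\nu^2 .
\]
Then $\sum_{l=0}^Nd_l^2$ is equivalent to $\cD_N$.

We first leave aside the terms containing $H$. By \eqref{coer} and skew-symmetry, the energy estimates for $\partial_\gamma R$ produce the dissipation $cd_0^2$ with no error. Next apply $\partial_\gamma^\beta$ to \eqref{flat}, where $|\beta|=l\ge1$, and test with $\partial_\gamma^\beta h^\flat$. The commutator with $\bP_*$ has finite rank in $v$ with Schwartz kernels, and $|\gamma|\le N-1$. Its contribution is therefore at most $Cd_0d_l$. The commutator $[\partial^\beta,v\cdot\nabla]$ contributes at most $Cd_{l-1}d_l$. By \eqref{Lbeta}, we obtain the dissipation $cd_l^2$ with an error $C\sum_{l'<l}d_{l'}^2$. So for a small fixed $\xi>0$, the functional
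\[
\cE_N=\sum_{|\gamma|\le N}\|\partial_\gamma R\|^2+\sum_{\beta\ne0,\ |\beta|+|\gamma|\le N}\xi^{|\beta|}\|\partial_\gamma^\beta h^\flat\|^2
\]
is equivalent to $\|R\|_N^2$, and $\frac d{dt}\cE_N+c\cD_N$ is bounded by the terms containing $H$.

Put $\vartheta=e^{-\lambda t}+\|R\|_\infty$, which is bounded. We estimate $\bG(\bP h,\bP h)$ by Moser's inequality, and the other collision terms by \eqref{GN}. Since $\|h\|_{N,\nu}\le C(\|R\|_N+\e\cD_N^{1/2})$, we find
\[
\|\nu^{-1/2}\partial_\gamma^\beta\bG(2U_a+R,R)\|\le C(\vartheta\|R\|_N+\e\cD_N^{1/2}).
\]
These terms carry the factor $\e^{-1}$, but they are tested only against derivatives of $h^\perp$ or $h^\flat$. They contribute at most $C(\vartheta\cE_N^{1/2}+\e\cD_N^{1/2})\cD_N^{1/2}$.

The force terms in $H$ are $\cV[\Phi]h_a+\cV[\Psi]h$, where $\Psi=\Phi_a+\Phi$. By \eqref{app}, $\|\cV[\Phi]h_a\|_N\le C\vartheta\|R\|_N$. The expressions $\cV[\Psi]\bP_*h$ and $\bP_*\cV[\Psi]h^\flat$ are finite sums of products of three factors: a component of $\Psi$, a moment of $h$ against a Schwartz function, and a Schwartz function of $v$. By Moser's inequality, their $H^N$ norms are also at most $C\vartheta\|R\|_N$. All these terms contribute at most $C\vartheta\cE_N$.

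The only force terms left are $(\partial_\gamma^\beta\cV[\Psi]h^\flat,\partial_\gamma^\beta h^\flat)$, including those with $\beta=0$. By \eqref{VN} they are at most $C\e^2\cD_N$. Finally, $S$ contributes at most $C\|S\|_N\cE_N^{1/2}$. Young's inequality completes the proof for small $\e$.
\end{proof}

\begin{lem}\label{low}
Assume the hypotheses of Theorem \ref{main}(ii). Suppose that $\varrho\ge\e^n$ and
\begin{equation}\label{boot}
\sup_{0\le t\le t_1}\|R\|_N^2+\int_0^{t_1}\cD_N\,dt\le\varrho^2 .
\end{equation}
If $\e$ and $\varrho$ are small, independently of $t_1$, then for $t\le t_1$ and $0\le\ell\le N$,
\[
\|R(t)\|_{N-\ell}\le C\varrho\Big(e^{-\lambda't}+\frac\e{1+t}\Big)^\ell .
\]
Here $C$ and $\lambda'\in(0,\lambda/N]$ do not depend on $t_1$.
\end{lem}

\begin{proof}
\textbf{Step One:} \emph{the $L^2$ inequality.} We have $\|h\|_\nu\le C\cD_0^{1/2}$. By \eqref{gam} and the Sobolev inequality,
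\begin{gather*}
\|\nu^{-1/2}\bG(R,R)\|+\|\cV[\Phi]\bP h\|\le C\|R\|_\infty\|h\|_\nu,\\
\|\nu^{-1/2}\cV[\Phi]h^\perp\|\le C\|\Phi\|\,\|h^\perp\|_{3,\nu}.
\end{gather*}
Also $(\cV[\Phi]h,h)=\iint E\cdot v\,fg\,dvdx$ and $\Pi\bG=0$. Therefore
\begin{equation}\label{H2}
\e\|\nu^{-1/2}H_2\|\le C\varrho\cD_0^{1/2}+C\|R\|\cD_N^{1/2},\qquad|(H_2,R)|\le C\varrho\cD_0 .
\end{equation}
For $H_1$ we use \eqref{app} and the bound $\|h\|_\nu\le C(\varrho+\e\cD_0^{1/2})$. This gives
\begin{align*}
\e\|\nu^{-1}H_1\|&\le Ce^{-\lambda t}(\varrho+\e\cD_0^{1/2}),\\
|(H_1,R)|&\le Ce^{-\lambda t}\{(\varrho+\e\cD_0^{1/2})\cD_0^{1/2}+\varrho^2\}.
\end{align*}
We have $\cC^\e(U^\e)=0$. Integrating \eqref{cons} for $U_a$ from $t$ to $\infty$ gives $|\cC^\e(U_a)|\le C\e^ne^{-\lambda t}$. Since $\|\Phi\|^2\le C\cD_0^{1/2}\|\Phi\|_1$, it follows that
\[
|\cC_1R|=|\cC^\e(U_a)+\e\cC_2(2U_a+R,R)|\le C\varrho e^{-\lambda t}+C\varrho\cD_0^{1/2}.
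\]
Let $\cE_0=\|R\|^2+\xi\e\cI(R)$, with a small fixed $\xi>0$. It is equivalent to $\|R\|^2$. Combine Lemma \ref{hypo} with the basic inequality
\[
\tfrac12\tfrac d{dt}\|R\|^2+c\e^{-2}\|h^\perp\|_\nu^2\le(H,R).
\]
For small $\e$ and $\varrho$, we obtain
\begin{equation}\label{E0}
\tfrac d{dt}\cE_0+c\cD_0\le C\cD_N\cE_0+C\varrho^2e^{-\lambda t}.
\end{equation}

\textbf{Step Two:} \emph{decay.} Let $\Lambda\ge1$. Splitting the Fourier modes of $\Phi$ at $\e|k|=\Lambda$, we get
\[
\cE_0\le C\Lambda\cD_0+C\varrho^2(\e/\Lambda)^{2N}.
\]
Put $y=\varrho^{-2}\cE_0\exp(-C\int_0^t\cD_N)$, with $C$ as in \eqref{E0}. Then $y(0)\le C$. For some $c_1\in(0,\lambda]$ and every $\Lambda\ge1$,
\[
y'+2c_1\Lambda^{-1}y\le C\e^{2N}\Lambda^{-2N-1}+Ce^{-c_1t}.
\]
The choice $\Lambda=1$ gives $y\le C(e^{-c_1t}+\e^{2N})$. Define $t_\e$ by $e^{-c_1t_\e}=\e^{2N}$. Then $y\le Ce^{-c_1t/2}$ for $t\le2t_\e$.

For $t\ge t_\e$, choose $\Lambda=1+2c_1(t-t_\e)/(2N+1)$. Then
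\[
(\Lambda^{2N+1}y)'\le C\e^{2N}\{1+\Lambda^{2N+1}e^{-c_1(t-t_\e)}\}\le C\e^{2N}.
\]
Since $y(t_\e)\le C\e^{2N}$, this yields $y\le C(\e/\Lambda)^{2N}$. For $t\ge2t_\e$ we have $\Lambda\ge c(1+t)$. This proves the lemma for $\ell=N$, with $\lambda'=c_1/(4N)$. Interpolation with \eqref{boot} gives the other values of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{app}, $\|R(0)\|_N\le\delta^\e+C\e^n$. As long as $\|R\|_N\le1$, we have $\e\|U^\e\|_N\le C\e\le c_N$, and Lemma \ref{local} continues the solution.

In case (i), Lemma \ref{top} and Gronwall's lemma give $\|R\|_N\le C_T(\delta^\e+\e^n)$ as long as $t\le T$ and $\|R\|_N\le1$. For small $\e_0$ and $\delta_0$ this bound is less than $\frac12$. It therefore holds on all of $[0,T]$.

In case (ii), consider any interval $[0,t_1]$ on which
\begin{equation}\label{hyp}
\sup_{0\le t\le t_1}\|R\|_N\le1,\qquad\int_0^{t_1}\|R\|_\infty\,dt\le1 .
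\end{equation}
Lemma \ref{top} gives \eqref{boot} with $\varrho=C_*(\delta^\e+\e^n)$, where $C_*\ge1$ does not depend on $t_1$. Apply Lemma \ref{low} with $\ell=N-\frac74\ge\frac54$. We get
\[
\|R(t)\|_\infty\le C\|R(t)\|_{7/4}\le C\varrho(1+t)^{-5/4}.
\]
For small $\e_0$ and $\delta_0$, both quantities in \eqref{hyp} are thus at most $\frac12$. By continuity the solution is global, and Lemma \ref{low} holds for all $t$.

In both cases, \eqref{app} allows us to replace $U_a$ by $U^{[n-1]}$.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) We have $P_0\Pi U^{[0]}(t)=\bar w(t)$. By Theorem \ref{main}(i), $P_0\Pi U^\e(t)\to\bar w(t)$ in $H^3$ for each $t<T^*$. By Lemma \ref{leading}, $\|\bar w(t)\|_2$ is unbounded on $[0,T^*)$. The claim follows.

(ii) \textbf{Step One:} \emph{the linear flow.} In \eqref{model} with $H=0$, the block $(g,E,B)$ is decoupled from $f$. Consider its Fourier mode $k=(M,0,0)$, where $M$ is a positive integer, with initial values $g=0$, $B=0$ and $E=(0,1,0)$. By reflection symmetry, $g$ stays odd in $v_2$ and $E$ keeps the form $(0,E_2,0)$. The energy identity is
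\begin{equation}\label{enid}
|g|_2^2+|E|^2+|B|^2+2\e^{-2}\int_0^t\langle\cL g,g\rangle\,dt'=1 .
\end{equation}
Let $g_1$ solve
\[
(\partial_t+i\e^{-1}Mv_1+\e^{-2})g_1=\e^{-1}\mathbf 1_{[0,t_1]}E_2v_2\sm,\qquad g_1(0)=0.
\]
By Plancherel's theorem in $t$ and the bound $|E_2|\le1$,
\[
\e^{-2}\int_0^\infty|g_1|_\nu^2dt\le t_1\sup_{\omega\in\mathbb R}\int\frac{\nu v_2^2\mu\,dv}{1+(\omega+\e Mv_1)^2}\le\frac{Ct_1}{\e M}.
\]
On $[0,t_1]$, the function $g_2=g-g_1$ is odd in $v_2$ and satisfies
\[
(\partial_t+i\e^{-1}Mv_1+\e^{-2}\cL)g_2=\e^{-2}(1-\cL)g_1,\qquad g_2(0)=0.
\]
By \eqref{coer}, $\int_0^{t_1}|g_2|_\nu^2dt\le C\int_0^{t_1}|g_1|_\nu^2dt$. So at time $t_1$ the dissipation term in \eqref{enid} is at most $Ct_1/(\e M)$. We choose $M$ comparable to $(1+t_1)/\e$, with a constant so large that this term is at most $\frac12$.

\textbf{Step Two:} \emph{the nonlinear flow.} Take the datum
\[
E=a(0,\cos Mx_1,0),\qquad g=0,\qquad B=0,\qquad f=-\frac{\e a^2}{12}(|v|^2-3)\sm .
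\]
It satisfies \eqref{gauss} and $\cC^\e(U^\e(0))=0$. Choose $a>0$ so that $\|U^\e(0)\|_N=\delta$. Then $a$ is comparable to $\delta M^{-N}$, and $\|U^\e(0)\|\le Ca$.

We apply Section 6 with $U_a=0$ and $S=0$, so that $R=U^\e$ and $H_1=0$. The condition $\varrho\ge\e^n$ is then not needed. We may take $\varrho=C_*\delta$, and the last term of \eqref{E0} is absent. Hence
\[
\sup_t\|R\|^2+\int_0^\infty\cD_0\,dt\le Ca^2,\qquad\int_0^\infty\cD_N\,dt\le C\delta^2 .
\]
By \eqref{H2}, $\int_0^\infty\e^2\|\nu^{-1/2}H_2\|^2dt\le C\delta^2a^2$. The $g$ component of $H_2$ is orthogonal to $\sm$, and its field components vanish. The $L^2$ energy inequality and \eqref{coer} therefore show that $(g,E,B)$ differs from the linear solution with the same datum by at most $C\delta a$ in $L^2$, for all time.

If $\delta_1$ is small, Step One now shows that the modes $k=\pm(M,0,0)$ of $U^\e(t_1)$ have $L^2$ norm at least $ca$. Consequently
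\[
\|U^\e(t_1)\|_{N-\ell}\ge caM^{N-\ell}\ge c\,\delta\Big(\frac\e{1+t_1}\Big)^\ell .\qedhere
\]
\end{proof}

\end{document}
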